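\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cont}{\operatorname{cont}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exact Lifting of Hardy and Poincar\'e Inequalities\\ to the Interchange Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Hardy inequality for the random walk on a finite weighted graph gives an operator inequality for the interchange process, with no loss in the constant.
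As a consequence, the Dirichlet form of the interchange process on a weighted tree dominates that of the complete graph with the same spectral gap.
This extends the theorem of Handjani and Jungreis from the lowest nonzero eigenvalue to the whole spectrum.
A connected graph has this property for all choices of rates if and only if it has no cycle of length four or more.
We also reduce Caputo's hypergraph conjecture to an inequality of the same kind. We do not prove that conjecture.

\vspace{8pt}
\noindent{\small\bf MSC numbers:} 60K35; 82C22; 20C30
\end{abstract}

\section{Introduction}

In the interchange process (IP), each vertex of a graph holds a card, and the cards at $x$ and $y$ are exchanged at rate $q_{xy}$.
A single card performs a random walk (RW).
Aldous conjectured that the two processes have the same spectral gap.
Handjani and Jungreis proved this for trees \cite{HJ}.
Starr and Conomos \cite{SC}, and independently Morris \cite{Morris}, proved it asymptotically for large boxes in $\mathbb Z^d$.
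Caputo, Liggett and Richthammer then proved it for all weighted graphs, using their octopus inequality \cite{CLR}.

That theorem concerns one eigenvalue.
Mixing times, and the thermodynamics of the Heisenberg ferromagnet, depend on all of them.
So one would like to know which inequalities for the RW remain true for the IP \emph{as inequalities between operators}.

Let $V$ be the vertex set, let $n=|V|$, and let $D_{xy}$ be the identity minus the transposition of $x$ and $y$.
The Dirichlet form of the RW and the negative generator of the IP are
$$
\cE_q(v)=\sum_{\{x,y\}}q_{xy}(v_x-v_y)^2
\qquad\text{and}\qquad
\cL_q=\sum_{\{x,y\}}q_{xy}D_{xy}.
$$
For weights $m:V\to[0,\infty)$ with total mass $|m|$, put
$$
K_m=\frac1{|m|}\sum_{\{x,y\}}m_xm_yD_{xy},
$$
with $K_0=0$. We write $K_B$ when $m$ is the indicator function of a set $B$.
Thus $K_V$ belongs to the complete graph, with rates scaled to give spectral gap $1$.
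If $\gamma(q)$ is the spectral gap of the RW, the operator form of its Poincar\'e inequality is
\begin{equation}\label{eq:lift}
\cL_q\ \geq\ \gamma(q)\,K_V .
\end{equation}
This implies Aldous's identity, but is much stronger.

Hermon and Salez \cite{HS} asked whether \eqref{eq:lift} always holds up to a universal constant, and proved such a comparison for the hypercube and other product graphs.
Alon and Kozma \cite{AK} obtained a comparison involving the mixing time of the RW in place of its relaxation time.
Building on a heat kernel comparison of Hermon, Kozma and Salez \cite{HKS}, Alon \cite{Alon} proved that $\cL_q\geq cj\gamma(q)$ on every irreducible representation whose first row has length $n-j\geq n/2$.
In these results the constant is not sharp.
Two exact comparisons are the octopus inequality and Chen's moving particle lemma \cite{Chen}.

Our main result is an exact comparison on arbitrary graphs which contains both.

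\begin{theorem}\label{thm:main}
Let $q$ be any nonnegative rates, and let $k,m:V\to[0,\infty)$. If
\begin{equation}\label{eq:hardy}
\cE_q(v)+\sum_x k_xv_x^2\ \geq\ \sum_x m_xv_x^2\qquad\text{for all }v\in\R^V,
\end{equation}
then
$$
\cL_q+K_k\ \geq\ K_m .
$$
\end{theorem}

With it we determine the graphs on which \eqref{eq:lift} holds without any loss.

\begin{theorem}\label{thm:trees}
Let $G$ be a connected graph.
Inequality \eqref{eq:lift} holds for all positive rates on the edges of $G$ if and only if $G$ has no cycle of length at least four.
In particular, it holds for every weighted tree.
\end{theorem}

So on a tree, every eigenvalue of the IP is at least the corresponding eigenvalue for the complete graph with the same gap.
The latter are known explicitly \cite{DS}.
We prove the positive part of Theorem \ref{thm:trees} for arbitrary vertex masses, and for all networks obtained from trees by electrical reduction (Theorem \ref{thm:masses}).

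\begin{remark}
The main open problem left by \cite{CLR} is Caputo's conjecture that Aldous's identity holds for block shuffles on hypergraphs; see \cite{Life,BC,AKP}.
This paper falls short of proving it.
In Section \ref{sec:blocks} we show that it would follow from a variant of \eqref{eq:lift}, and that the direct hypergraph analogue of the octopus inequality is false.
We also do not determine the best constant in \eqref{eq:lift} for general graphs.
\end{remark}

\subsection{Outline for proof}

\subsubsection{The ground state method}

The octopus inequality says that the square of a linear functional lifts to a positive operator, provided that its coefficients sum to zero and only one of them is positive.
The classical ground state representation writes the difference of the two sides of \eqref{eq:hardy} as a sum of squares, each involving two vertices.
Their coefficients do not sum to zero.
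To repair this, we replace $v$ by $v-s$, where $s$ is a weighted average of $v$.
Each square then has the required form, at the price of two error terms.
The errors have opposite signs, and one choice of $s$ makes them cancel.

\subsubsection{Grounding a tree}

On a tree, the Poincar\'e inequality is a Hardy inequality with a Dirichlet condition at one point.
This point usually lies inside an edge, where there is no card.
The term $K_k$ in Theorem \ref{thm:main} is what allows us to use such a point.
For the converse part of Theorem \ref{thm:trees}, we contract the graph to a four-cycle and test \eqref{eq:lift} on a function of two cards.

\section{Set-up}

Throughout, $n\geq2$, and $\{x,y\}$ denotes an unordered pair of distinct vertices.
The symmetric group $S_V$ acts on $\ell^2(S_V)$ by permuting the positions of the cards.
An inequality between self-adjoint elements of its group algebra holds on this space if and only if it holds in every irreducible representation.
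Each $D_{xy}$ is positive semi-definite.

For nonzero weights $m$, define
$$
\langle v\rangle_m=\frac1{|m|}\sum_xm_xv_x,\qquad
\Var_m(v)=\sum_xm_x(v_x-\langle v\rangle_m)^2=\frac1{|m|}\sum_{\{x,y\}}m_xm_y(v_x-v_y)^2 .
$$
We put $\Var_0=0$, and write $\Var_B$ when $m=1_B$. For every real $s$,
\begin{equation}\label{eq:shift}
\sum_xm_x(v_x-s)^2=\Var_m(v)+|m|\,(\langle v\rangle_m-s)^2 .
\end{equation}
The gap $\gamma(q)$ is the largest $\gamma$ such that $\cE_q\geq\gamma\Var_V$.

\begin{definition}
A quadratic form $Q$ on $\R^V$ which is unchanged by adding constants has a unique expression
$Q(v)=\sum_{\{x,y\}}w_{xy}(v_x-v_y)^2$ with real coefficients.
Its \emph{lift} is $\widehat Q=\sum_{\{x,y\}}w_{xy}D_{xy}$.
\end{definition}

Lifting is linear. The lift of $\cE_q$ is $\cL_q$, and the lift of $\Var_m$ is $K_m$.
It does not preserve positivity in general.
The one substantial result that we import is the following.

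\begin{theorem}[Octopus inequality {\cite[Theorem 2.3]{CLR}}]\label{thm:octopus}
If $x\in V$ and $\mu$ is a probability vector on $V\setminus\{x\}$, then
$$
\sum_{y\neq x}\mu_yD_{xy}\ \geq\ \sum_{\{y,z\}\subseteq V\setminus\{x\}}\mu_y\mu_zD_{yz}.
$$
\end{theorem}

The irreducible representations of $S_V$ are indexed by Young diagrams $\rho$ with $n$ boxes.
The content of the box in row $i$ and column $j$ is $j-i$. Let $\cont(\rho)$ be the sum of the contents.
The central element $nK_V$ acts on $\rho$ as the scalar
\begin{equation}\label{eq:kappa}
\kappa(\rho)=\binom n2-\cont(\rho),
\end{equation}
and $\kappa(\rho)\geq n$ unless $\rho$ is a single row \cite{DS}.

Finally, a \emph{network} $N$ is a finite connected graph with positive conductances. We denote its Dirichlet form by $\cE_N$.
If $V$ is a subset of its vertices, the \emph{trace} of $N$ on $V$ is the form
$$
v\mapsto\min\{\cE_N(u):u|_V=v\}.
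$$
By \eqref{eq:shift}, minimizing over the value at one vertex replaces the edges at that vertex, with conductances $c$, by the form $\Var_c$.
Hence the trace equals $\cE_q$ for some nonnegative rates $q$ on $V$.
For $0<t<1$, we may \emph{subdivide} an edge $\{x,y\}$ of conductance $c$ by a new vertex, joined to $x$ with conductance $c/t$ and to $y$ with conductance $c/(1-t)$.
This does not change the trace.

\section{The Ground State Method}

We begin by restating the octopus inequality.

\begin{lemma}\label{lem:square}
Let $\ell(v)=\sum_xa_xv_x$, where $\sum_xa_x=0$ and at most one $a_x$ is positive.
Then the lift of $\ell^2$ is positive semi-definite.
\end{lemma}

\begin{proof}
Unless $\ell=0$, it is a multiple of $v_x-\langle v\rangle_\mu$ for some $x$ and some probability vector $\mu$ on $V\setminus\{x\}$.
By \eqref{eq:shift} with $s=v_x$,
$$
(v_x-\langle v\rangle_\mu)^2=\sum_y\mu_y(v_x-v_y)^2-\Var_\mu(v).
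$$
The lift of the right side is positive semi-definite by Theorem \ref{thm:octopus}.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $0\leq m\leq m'$ pointwise, then $K_m\leq K_{m'}$.
\end{lemma}

\begin{proof}
This is clear if $m=0$. Otherwise it suffices to raise the weight of one vertex $x$ by $a>0$. In that case
$$
\Var_{m'}(v)-\Var_m(v)=\frac{a|m|}{a+|m|}\,(v_x-\langle v\rangle_m)^2,
$$
and Lemma \ref{lem:square} applies.
\end{proof}

The next identity is the classical ground state representation.

\begin{lemma}\label{lem:ground}
Suppose that $h:V\to(0,\infty)$ and $W:V\to\R$ satisfy
$\sum_yq_{xy}(h_x-h_y)+W_xh_x=0$ for every $x$. Then, for all $w\in\R^V$,
$$
\cE_q(w)+\sum_xW_xw_x^2=\sum_{\{x,y\}}q_{xy}h_xh_y\left(\frac{w_x}{h_x}-\frac{w_y}{h_y}\right)^2 .
$$
\end{lemma}

\begin{proof}
The coefficient of $w_xw_y$ is $-2q_{xy}$ on both sides.
The coefficient of $w_x^2$ is $\sum_yq_{xy}+W_x$ on the left and $\sum_yq_{xy}h_y/h_x$ on the right.
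These agree by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $m\neq0$. Taking $v=1$ in \eqref{eq:hardy} gives $|k|\geq|m|>0$.

The form $\cE_q(v)+\sum_x(k_x-m_x)v_x^2$ is a direct sum over the connected components $C$ of the graph of positive rates.
On each component its least eigenvalue $\theta_C$ is nonnegative, by \eqref{eq:hardy}.
By the Perron--Frobenius theorem, the corresponding eigenvector can be taken strictly positive on $C$.
Replace $m$ by $m+\theta_C$ on each $C$.
By Lemma \ref{lem:monotone}, this only strengthens the conclusion.
We may therefore assume that Lemma \ref{lem:ground} applies with $W=k-m$ and some $h>0$.

Define the linear functional
$$
s(v)=\frac{\sqrt{|k|}\,\langle v\rangle_k+\sqrt{|m|}\,\langle v\rangle_m}{\sqrt{|k|}+\sqrt{|m|}} .
$$
Its coefficients are nonnegative and sum to $1$. It is chosen so that
$$
|k|\,\big(\langle v\rangle_k-s(v)\big)^2=|m|\,\big(\langle v\rangle_m-s(v)\big)^2 .
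$$
Applying \eqref{eq:shift} to $k$ and to $m$, and subtracting, gives
$$
\sum_x(k_x-m_x)\big(v_x-s(v)\big)^2=\Var_k(v)-\Var_m(v).
$$
Now use Lemma \ref{lem:ground} with $w=v-s(v)$. Since $\cE_q(w)=\cE_q(v)$, we obtain
\begin{equation}\label{eq:sos}
\cE_q+\Var_k-\Var_m=\sum_{\{x,y\}}q_{xy}h_xh_y\,\ell_{xy}^2,
\end{equation}
where
$$
\ell_{xy}(v)=\frac{v_x}{h_x}-\frac{v_y}{h_y}-\left(\frac1{h_x}-\frac1{h_y}\right)s(v).
$$
Label each pair so that $h_x\leq h_y$.
The coefficients of $\ell_{xy}$ sum to zero, and only the coefficient of $v_x$ can be positive.
By Lemma \ref{lem:square}, the right side of \eqref{eq:sos} has a positive semi-definite lift.
The lift of the left side is $\cL_q+K_k-K_m$.
\end{proof}

We will use the theorem in the following form. The grounded vertex $p$ need not hold a card.

\begin{proposition}\label{prop:grounded}
Let $\cE_q$ be the trace on $V$ of a network $N$, let $p$ be any vertex of $N$, and let $m:V\to[0,\infty)$. Suppose that
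\begin{equation}\label{eq:grounded}
\cE_N(u)\geq\sum_{x\in V}m_xu_x^2\qquad\text{whenever }u_p=0 .
\end{equation}
Then $\cL_q\geq K_m$.
\end{proposition}

\begin{proof}
Suppose first that $p\notin V$.
The trace of $N$ on $V\cup\{p\}$ has the form $\cE_{q'}(v)+\sum_xk_x(v_x-u_p)^2$, with $q',k\geq0$.
Minimizing over $u_p$ gives $\cE_q=\cE_{q'}+\Var_k$, so $\cL_q=\cL_{q'}+K_k$.
Setting $u_p=0$ shows that $q',k,m$ satisfy \eqref{eq:hardy}.
Theorem \ref{thm:main} gives the result.

If $p\in V$, then \eqref{eq:grounded} says that $\cE_q(v)\geq\sum_xm_x(v_x-v_p)^2$.
For $\epsilon>0$ we have $v_x^2\leq(1+\epsilon)\big[(v_x-v_p)^2+\epsilon^{-1}v_p^2\big]$. Hence
$$
\cE_q(v)+\epsilon^{-1}|m|\,v_p^2\ \geq\ (1+\epsilon)^{-1}\sum_xm_xv_x^2 .
$$
Here $k$ is supported on one vertex, so $K_k=0$.
Theorem \ref{thm:main} gives $\cL_q\geq(1+\epsilon)^{-1}K_m$, and we let $\epsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:star}
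Let $q$ be the rates of a connected graph, let $p\in V$, and let $m\geq0$.
If $\cE_q(v)\geq\sum_{x\neq p}m_x(v_x-v_p)^2$ for all $v$, then
$\cL_q\geq\sum_{x\neq p}m_xD_{px}$.
\end{corollary}

\begin{proof}
The value of $m_p$ does not affect \eqref{eq:grounded}.
As $m_p\to\infty$, the operator $K_m$ tends to $\sum_{x\neq p}m_xD_{px}$.
\end{proof}

\begin{remark}
When only one $m_x$ is nonzero, Corollary \ref{cor:star} is the moving particle lemma of \cite{Chen}.
When $N$ is a star with center $p$, and $m$ is given by its conductances, Proposition \ref{prop:grounded} returns the octopus inequality.
\end{remark}

\section{A Grounding Point in a Tree}

The following lemma belongs to Fiedler's theory of eigenvectors of trees \cite{Fiedler}; see also \cite{KNS}.
We give a direct proof, which allows vertices of zero mass.

\begin{lemma}\label{lem:node}
Let $\cE_q$ be the trace on $V$ of a weighted tree $T$, and suppose that $\cE_q\geq\Var_m$.
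After subdividing at most one edge, $T$ has a vertex $p$ at which \eqref{eq:grounded} holds.
\end{lemma}

\begin{proof}
Extend $m$ by zero outside $V$.
A \emph{branch} at a vertex $p$ is a component of $T\setminus\{p\}$.
Call it \emph{heavy} if it supports a function $u$ with $\cE_T(u)<\sum_xm_xu_x^2$.
On functions vanishing at $p$, both sides of \eqref{eq:grounded} are additive over the branches.
So it suffices to find a vertex with no heavy branch.

No vertex has two heavy branches.
Otherwise, some nontrivial linear combination $w$ of the two functions would satisfy $\sum_xm_xw_x=0$. This would give
$$
\cE_q(w|_V)\leq\cE_T(w)<\sum_xm_xw_x^2=\Var_m(w|_V),
$$
contrary to the hypothesis. The same argument applies after subdivision.

Suppose that every vertex of $T$ has a heavy branch, and let each vertex select the edge leading into it.
There are more vertices than edges, so some edge $\{x,y\}$ is selected by both endpoints.
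Let $c$ be its conductance, and let $T_x$ and $T_y$ be the trees left when it is removed.
Subdivide it by a vertex $p_t$, with parameter $t\in(0,1)$.

A function $u$ supported on $T_y$ now has energy $\cE_{T_y}(u)+cu_y^2/(1-t)$.
Thus the set of $t$ for which $T_y$ is heavy at $p_t$ is open.
It contains all small $t$, because $T_y$ is heavy at $x$.
Likewise, the set of $t$ for which $T_x$ is heavy at $p_t$ is open and contains all $t$ close to $1$.
These two sets are disjoint, so they cannot cover $(0,1)$.
For $t$ outside both, $p_t$ has no heavy branch.
\end{proof}

Together with Proposition \ref{prop:grounded}, this proves the following.

\begin{theorem}\label{thm:masses}
Let $\cE_q$ be the trace on $V$ of a weighted tree, and let $m:V\to[0,\infty)$.
If $\cE_q\geq\Var_m$, then $\cL_q\geq K_m$.
\end{theorem}

\section{Completion of the Proof of Theorem \ref{thm:trees}}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
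Suppose that $G$ has no cycle of length at least four.
Then each of its biconnected components is an edge or a triangle.
A triangle with positive conductances is the trace of a star with three leaves, by the star--triangle transformation.
Replacing every triangle in this way produces a tree whose trace on $V$ is $\cE_q$.
Apply Theorem \ref{thm:masses} with all weights equal to $\gamma(q)$.
Since $\Var_m=\gamma(q)\Var_V$ and $K_m=\gamma(q)K_V$, this gives \eqref{eq:lift}.

Now suppose that $G$ has a cycle of length at least four.
Cut the cycle into four nonempty arcs, and attach the other vertices one at a time to an adjacent part.
This partitions $V$ into connected sets $C_1,\dots,C_4$, with an edge $e_i$ joining $C_i$ to $C_{i+1}$. Indices are taken modulo $4$.
Let $n_i=|C_i|$, and choose positive numbers $a_i$ with
$$
a_1+a_3=a_2+a_4,\qquad a_1a_3=n_1n_3/n,\qquad a_2a_4=n_2n_4/n .
$$
They exist whenever the common sum is taken large enough.
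Give $e_i$ the rate $a_ia_{i+1}+n_in_{i+1}/n$.
Give the edges inside each $C_i$ a large rate $R$, and for the moment give all other edges rate $0$.

Write $Q=\cE_q-\Var_V=\sum_{\{x,y\}}w_{xy}(v_x-v_y)^2$.
If $v$ takes the constant value $v_i$ on each $C_i$, comparing coefficients shows that
\begin{equation}\label{eq:rankone}
Q(v)=(a_1v_1-a_2v_2+a_3v_3-a_4v_4)^2\geq0 .
\end{equation}
As $R\to\infty$ the gap stays bounded, so every limit point of its normalized eigenvectors is constant on each $C_i$.
Hence $\liminf_{R\to\infty}\gamma(q)\geq1$.

Put $u=a_1^{-1}1_{C_1}-a_3^{-1}1_{C_3}$ and $u'=a_2^{-1}1_{C_2}-a_4^{-1}1_{C_4}$, and let
$F_{xy}=u_xu'_y+u'_xu_y$.
The matrix $F$ is symmetric with zero diagonal.
Let $f\in\ell^2(S_V)$ be $F$ evaluated at the positions of two fixed cards. Then
$$
\frac{\langle f,D_{xy}f\rangle}{2(n-2)!}=\sum_{z\neq x,y}(F_{xz}-F_{yz})^2=\sum_z(F_{xz}-F_{yz})^2-2F_{xy}^2 .
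$$
Every column $F_{\cdot z}$ is a multiple of $u$ or of $u'$, so $Q(F_{\cdot z})=0$ by \eqref{eq:rankone}.
Between $C_i$ and $C_{i+1}$ we have $F_{xy}^2=(a_ia_{i+1})^{-2}$, and the coefficients $w_{xy}$ sum to $a_ia_{i+1}$.
Elsewhere $F$ vanishes. Therefore
$$
\frac{\langle f,(\cL_q-K_V)f\rangle}{2(n-2)!}=\sum_zQ(F_{\cdot z})-2\sum_{\{x,y\}}w_{xy}F_{xy}^2=-2\sum_{i=1}^4\frac1{a_ia_{i+1}} .
$$
This is negative, and neither it nor $f$ depends on $R$.
So \eqref{eq:lift} fails for large $R$.
By continuity, it still fails when the remaining edges receive small positive rates.
\end{proof}

\begin{corollary}\label{cor:spectrum}
Let $\cE_q$ be the trace on $V$ of a weighted tree, and let $\gamma=\gamma(q)$.
\begin{enumerate}
\item On each irreducible representation $\rho$,
$$
\cL_q\ \geq\ \gamma\,\kappa(\rho)/n\ \geq\ \gamma\,(n-\rho_1)/2 .
$$
In particular, the Heisenberg ferromagnet has energy at least $\gamma\,j(n-j+1)/n$ in the sector of total spin $n/2-j$.
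\item At every time, the $L^2$ distance of the IP from equilibrium is at most that of the IP on the complete graph with all rates $\gamma/n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:masses} gives \eqref{eq:lift}.
The first statement follows from \eqref{eq:kappa}, since $\cont(\rho)\leq\sum_i\binom{\rho_i}2\leq n(\rho_1-1)/2$.
The ferromagnet is $\cL_q$ acting on $(\mathbb C^2)^{\otimes V}$.
Its sector of spin $n/2-j$ consists of copies of $(n-j,j)$, for which $\kappa=j(n-j+1)$.

For the second statement, the squared $L^2$ distance at time $t$ is $\operatorname{Tr}e^{-2t\cL_q}-1$.
By the min-max principle, this is at most $\operatorname{Tr}e^{-2t\gamma K_V}-1$.
\end{proof}

The complete graph is the trace of a star on its leaves.
So in this class the bound $\gamma\kappa(\rho)/n$ is attained for all $\rho$ at once.

\begin{remark}
For general graphs, a constant inserted on the right of \eqref{eq:lift} cannot exceed $2/3$, even as $n\to\infty$.
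Take the complete bipartite graph with unit rates and parts $A,A'$ of size $r\geq2$.
Then $\gamma=r$ and $\cL_q=2rK_V-rK_A-rK_{A'}$.
The diagram $(2^r)$ has $\kappa=3r(r-1)$, and contains a vector which is antisymmetric on both parts.
On this vector $\cL_q=r(r-1)$, whereas $\gamma K_V=\frac32r(r-1)$.
\end{remark}

\section{Block Shuffles}\label{sec:blocks}

Give each set $B\subseteq V$ with $|B|\geq2$ a rate $c_B\geq0$, and let $P_B$ be the average of the permutations of $B$.
The block shuffle has negative generator
$$
\cH=\sum_Bc_B(I-P_B).
$$
One card has Dirichlet form $\sum_Bc_B\Var_B$. Let $\gamma$ be its gap.
Caputo's conjecture states that $\cH\geq\gamma$ on every nontrivial irreducible representation.
The following sufficient condition involves only transpositions.

\begin{proposition}\label{prop:reduction}
Caputo's conjecture holds for the rates $c$ if
\begin{equation}\label{eq:casimir}
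\sum_Bc_B\frac{|B|}{|B|-1}\,K_B\ \geq\ \gamma\,\frac n{n-1}\,K_V .
\end{equation}
\end{proposition}

For a diagram $\rho$ with $|\rho|\geq2$ boxes, put $\nu(\rho)=\kappa(\rho)/(|\rho|-1)$.

\begin{lemma}\label{lem:contents}
If $\rho$ is not a hook, and $\rho'\subseteq\rho$ has at least two boxes, then $\nu(\rho')\leq\nu(\rho)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a diagram with $b$ boxes which is not a hook.
Let $\mu$ be the diagram below its first row, and let $j=|\mu|$.
Summing contents gives
\begin{equation}\label{eq:depth}
\kappa(\sigma)=jb-\binom j2-\cont(\mu)=jb-\kappa(\mu^T),
\end{equation}
where $\mu^T$ is the transpose.
Since $\sigma$ is not a hook, $\mu^T$ is not a single row.
Hence $\kappa(\mu^T)\geq j$ and $\nu(\sigma)\leq j$.
Adding a box of content $a$ increases $\kappa$ by $b-a\geq b-\sigma_1=j$, so it cannot decrease $\nu$.
This proves the lemma when $\rho'$ is not a hook.

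If $\rho'$ is a hook with $b$ boxes and $r$ rows, then $\nu(\rho')=(r-1)b/(b-1)\leq r$.
Put $r'=\max(r,2)$.
Then $\rho$ contains $(2,2,1^{r'-2})$, which has $\nu=r'$ by \eqref{eq:depth}.
The first case gives $\nu(\rho)\geq r'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Suppose that $\rho$ is not a hook.
By the branching rule, its restriction to $S_B$ is a sum of representations $\rho'\subseteq\rho$.
The operator $\frac{|B|}{|B|-1}K_B$ acts on $\rho'$ as $\nu(\rho')$, which is zero when $\rho'$ is trivial.
By Lemma \ref{lem:contents}, it is at most $\nu(\rho)(I-P_B)$.
So \eqref{eq:casimir} gives $\nu(\rho)\cH\geq\gamma\nu(\rho)$, as required.

A nontrivial hook is an exterior power $\bigwedge^jE$ with $j\geq1$, where $E\subset\R^V$ is the space of functions with sum zero.
Let $p_B$ be the action of $P_B$ on $E$.
Under $S_B$, the space $E$ is the sum of its fixed vectors and one copy of the standard representation.
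The positive exterior powers of the latter have no fixed vectors.
Hence $P_B$ acts on antisymmetric tensors as $p_B^{\otimes j}$, which is at most $p_B\otimes I\otimes\dots\otimes I$.
Since $\sum_Bc_B(I-p_B)\geq\gamma$ on $E$, we again get $\cH\geq\gamma$.
\end{proof}

The form $\sum_Bc_B\Var_B$ is the trace of the network which joins a vertex for each block $B$ to the elements of $B$, with conductance $c_B$.
When this network is a tree, Theorem \ref{thm:masses} gives $\sum_Bc_BK_B\geq\gamma K_V$, which is stronger than \eqref{eq:casimir}.
We claim no novelty for the resulting case of Caputo's conjecture; compare \cite{AKP}.
We have neither a proof of \eqref{eq:casimir} in general nor a counterexample.

The proof in \cite{CLR} removes a vertex, and bounds the terms containing it from below by an operator on the other vertices whose one-card form is the trace.
One might hope for a similar inequality for blocks \cite{Life}.
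In this form there is none.

\begin{proposition}
Let $V=\{0,1,2,3\}$ and $\cH=(I-P_V)+(I-P_{\{0,1\}})$.
Let $S$ be the trace on $\{1,2,3\}$ of its one-card form.
No self-adjoint element $\cH'$ of the group algebra of $S_{\{1,2,3\}}$ has one-card form $S$ and satisfies $\cH'\leq\cH$.
\end{proposition}

\begin{proof}
The representation $(2,2)$ of $S_V$ restricts to the standard representation of $S_{\{1,2,3\}}$.
Let $f$ be the unit vector corresponding to $v=(2,-1,-1)/\sqrt6$.
It is fixed by $(2\,3)$, and $(0\,1)$ acts on $(2,2)$ in the same way as $(2\,3)$.
Also $P_Vf=0$. Thus $\langle f,\cH f\rangle=1$.
But if $\cH'$ has one-card form $S$, then
\[
\langle f,\cH'f\rangle=S(v)=1+\min_{s\in\R}\left[\frac34s^2+\frac12\Big(s-\frac2{\sqrt6}\Big)^2\right]=\frac65>1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Life} D.~Aldous, P.~Caputo, R.~Durrett, A.~E.~Holroyd, P.~Jung and A.~L.~Puha.
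The life and mathematical legacy of Thomas M.~Liggett. arXiv:2008.03137.

\bibitem{Alon} G.~Alon.
Spectral comparison on Specht modules and mixing of the interchange process. arXiv:2610.22151.

\bibitem{AK} G.~Alon and G.~Kozma.
Comparing with octopi. arXiv:1811.10537.

\bibitem{AKP} G.~Alon, G.~Kozma and D.~Puder.
On the Aldous--Caputo spectral gap conjecture for hypergraphs.
{\em Math.\ Proc.\ Cambridge Philos.\ Soc.} (2025).

\bibitem{BC} A.~Bristiel and P.~Caputo.
Entropy inequalities for random walks and permutations. arXiv:2109.06009.

\bibitem{CLR} P.~Caputo, T.~M.~Liggett and T.~Richthammer.
Proof of Aldous' spectral gap conjecture. {\em J.\ Amer.\ Math.\ Soc.} {\bf 23} (2010).

\bibitem{Chen} J.~P.~Chen.
The moving particle lemma for the exclusion process on a weighted graph.
{\em Electron.\ Commun.\ Probab.} {\bf 22} (2017).

\bibitem{DS} P.~Diaconis and M.~Shahshahani.
Generating a random permutation with random transpositions.
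{\em Z.\ Wahrsch.\ Verw.\ Gebiete} {\bf 57} (1981).

\bibitem{Fiedler} M.~Fiedler.
A property of eigenvectors of nonnegative symmetric matrices and its application to graph theory.
{\em Czechoslovak Math.\ J.} {\bf 25} (1975).

\bibitem{HJ} S.~Handjani and D.~Jungreis.
Rate of convergence for shuffling cards by transpositions. {\em J.\ Theoret.\ Probab.} {\bf 9} (1996).

\bibitem{HKS} J.~Hermon, G.~Kozma and J.~Salez.
Universality of cutoff for the exclusion process. arXiv:2609.31187.

\bibitem{HS} J.~Hermon and J.~Salez.
The interchange process on high-dimensional products. {\em Ann.\ Appl.\ Probab.} {\bf 31} (2021).

\bibitem{KNS} S.~Kirkland, M.~Neumann and B.~Shader.
Characteristic vertices of weighted trees via Perron values.
{\em Linear Multilinear Algebra} {\bf 40} (1996).

\bibitem{Morris} B.~Morris.
Spectral gap for the interchange process in a box. {\em Electron.\ Commun.\ Probab.} {\bf 13} (2008).

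\bibitem{SC} S.~Starr and M.~Conomos.
Asymptotics of the spectral gap for the interchange process on large hypercubes.
{\em J.\ Stat.\ Mech.} (2011).

\end{thebibliography}

\end{document}
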